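\documentclass[12pt]{amsart}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LMA}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{CORO}[THM]{Corollary}

\numberwithin{equation}{section}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{euscript}

\newcommand{\drop}{\smallsetminus}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\zero}{\boldsymbol{0}}
\newcommand{\C}{\EuScript{C}}
\newcommand{\M}{\EuScript{M}}
\newcommand{\N}{\EuScript{N}}
\renewcommand{\S}{\EuScript{S}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\y}{\mathbf{y}}

\begin{document}

\title{Rayleigh matroids of rank four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wagner proved that the Rayleigh inequalities hold for all matroids of
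rank three. We show that in rank four they hold up to a factor of $9/8$,
and that this is best possible. We also show that the Rayleigh matroids
of rank four have infinitely many excluded minors and are coNP--hard to
recognize. Both statements hold for every minor--closed class between the
half--plane property matroids and the balanced matroids, even among
matroids representable over the rationals.
\end{abstract}

\maketitle

\section{Introduction.}

(Matroid terminology follows Oxley \cite{Ox}.)

Raising the conductance of one wire in a resistive network cannot lower
the effective conductance between two terminals. By Kirchhoff's formula,
this law of Rayleigh is an inequality among polynomials that enumerate
spanning trees. Choe and Wagner \cite{CW} began the study of the matroids
whose bases obey the same inequality.

Let $\M$ be a matroid on a set $E$, and let $\y=\{y_{g}:\ g\in E\}$ be
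variables. For disjoint $I,J\subseteq E$ put
$$M_{I}^{J}:=\sum_{B}\ \prod_{g\in B\drop I}y_{g},$$
where $B$ runs over the bases that contain $I$ and avoid $J$. Empty
indices are omitted, so that $M$ enumerates all the bases. For distinct
$e,f\in E$ the \emph{Rayleigh difference} is
$$\Delta M\{e,f\}:=M_{e}^{f}M_{f}^{e}-M_{ef}M^{ef}=M_{e}M_{f}-M_{ef}M.$$
The matroid is \emph{Rayleigh} if all these differences are nonnegative
whenever $\y>\zero$, that is, whenever every $y_{g}$ is positive. It is
\emph{balanced}, in the sense of Feder and Mihail \cite{FM}, if the Rayleigh
differences of all its minors are nonnegative at $\y=\one$. It has the
\emph{half--plane property}, or is \emph{HPP}, if $M(\y)\neq 0$ whenever
every $y_{g}$ has positive real part \cite{COSW}. HPP matroids are Rayleigh,
and Rayleigh matroids are balanced \cite{CW}.

To measure how badly Rayleigh's law can fail, let $\rho(\M)$ be the least
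number $\rho\geq 1$ such that
$$M_{ef}M^{ef}\leq\rho\,M_{e}^{f}M_{f}^{e}$$
for all distinct $e,f\in E$ and all $\y>\zero$. Thus $\M$ is Rayleigh
exactly when $\rho(\M)=1$. Except that it is never less than one, this is
the correlation constant of Huh, Schr\"oter, and Wang \cite{HSW}.

Wagner \cite{W} proved that all matroids of rank at most three are Rayleigh,
and Zhao and Zhou \cite{ZZ} have extended this to the multivariate Tutte
polynomial. In rank four there are exceptions, the first being the binary
matroid $\S_{8}$ noticed by Seymour and Welsh \cite{SW}. Two questions then
arise: how large can the failure be, and in which matroids does it occur?
We answer the first for rank four, and show that in this rank the second
has no simple answer.

\begin{THM}\label{const}
Every matroid $\M$ of rank four satisfies $\rho(\M)\leq 9/8$, and equality
holds for $\S_{8}$. Matroids of ranks five, six, and seven satisfy
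$\rho(\M)\leq 6/5$, $\rho(\M)\leq 5/4$, and $\rho(\M)\leq 4/3$, respectively.
\end{THM}

The bound proved in \cite{HSW} for rank $r$ is $2(1-1/r)$, which is $3/2$
in rank four. We do not claim that our bounds in ranks five to seven are
sharp, and we do not determine the supremum of $\rho$ over all ranks. That
supremum is at least $4/3$ by a construction of Divoux and Wang; see the
discussion in \cite{LL}.

For an illustration, take a finite set of weighted points spanning a
projective $3$--space, and choose a non--coplanar quadruple $B$ with
probability proportional to the product of its weights. Theorem
\ref{const} implies that
$$\Pr(e,f\in B)\leq\tfrac{9}{8}\,\Pr(e\in B)\Pr(f\in B)$$
for any two of the points.

As for the second question, a binary matroid is Rayleigh if and only if it
has no $\S_{8}$ minor \cite{CW}. Phillips \cite{Ph} searched for the ternary
excluded minors, and recorded that it was not known whether the class of
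all Rayleigh matroids has finitely many. Our main result is the following.

\begin{THM}\label{main}\ \\
\textup{(a)}\ For every $n$ there is a matroid of rank four, representable
over $\QQ$, which is not balanced although all its minors with at most $n$
elements are HPP.\\
\textup{(b)}\ There is a polynomial--time algorithm which, given an instance
of \textup{3SAT}, lists the bases of a matroid of rank four representable
over $\QQ$. This matroid is HPP if the instance is unsatisfiable, and is not
balanced if the instance is satisfiable.
\end{THM}

\begin{CORO}\label{classes}
Let $\C$ be a class of balanced matroids that contains all HPP matroids.
Deciding whether a matroid of rank four, given by its bases, belongs to
$\C$ is coNP--hard. If $\C$ is closed by taking minors then it has infinitely
many excluded minors of rank at most four. In particular, the Rayleigh
matroids and the balanced matroids each have infinitely many excluded
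minors of rank four.
\end{CORO}

So, unless $\mathrm{P}=\mathrm{NP}$, no efficiently testable condition in
rank four is both necessary for the half--plane property and sufficient for
balance. In rank three, by Wagner's theorem, the empty condition will do.
The closest earlier hardness results of which we know are those of
Saunderson \cite{Sa} and Chin \cite{Ch}, on hyperbolicity and stability of
polynomials with arbitrary rational coefficients. Here all coefficients are
$0$ or $1$, and the hardness reaches down to the much weaker property of
balance.

The difficulty lies entirely in very small violations.

\begin{THM}\label{local}
Let $r\geq 2$ and $0<\varepsilon<1$. Every matroid $\M$ of rank at most $r$
has a restriction $\N$ with at most $r+1+\lceil(r-1)^{2}/\varepsilon\rceil$
elements such that $\rho(\N)\geq(1-\varepsilon)\rho(\M)$.
\end{THM}

Thus in any fixed rank $\rho(\M)$ can be approximated to any fixed accuracy
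in polynomial time, by inspecting the restrictions of bounded size.

\section{Preliminaries.}

We write $\M/g$ and $\M\drop g$ for contraction and deletion. The following
facts are taken from the literature.

\begin{PROP}\label{facts}\ \\
\textup{(a)}\ If $\M$ has rank at most three then $\rho(\M)=1$ \cite{W}.\\
\textup{(b)}\ Every matroid satisfies $\rho(\M)\leq 2$, and
$\rho(\N)\leq\rho(\M)$ if $\N$ is a minor of $\M$ \cite{HSW}.\\
\textup{(c)}\ Uniform matroids are HPP, and minors of HPP matroids are HPP
\cite{COSW}.
\end{PROP}

For a positive integer $K$ let $\M[K]$ be obtained from $\M$ by replacing
each element by $K$ parallel elements. This replaces each variable of $M$ by
a sum of variables, so $\M[K]$ is HPP if $\M$ is. In the other direction,
suppose that $\Delta M\{e,f\}(\y)<0$ with every $y_{g}$ in
$\{0,1,\ldots,K\}$. Restrict $\M[K]$ to one copy each of $e$ and $f$, and to
$y_{g}$ copies of every other element $g$. The Rayleigh difference of
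$\{e,f\}$ in this restriction, evaluated at $\one$, is $\Delta M\{e,f\}(\y)$.
Hence $\M[K]$ is not balanced. (Compare Theorem 3.6 of \cite{CW}.)

The next lemma is a variant of a criterion of Wagner and Wei \cite{WW}, in
which only one minor has to be examined instead of four. The proof is an
interlacing argument of the kind used in \cite{KPV}.

\begin{LMA}\label{crit}
Let $e,f\in E$ be distinct. Assume that $M_{e}$ and $M_{ef}$ are nonzero and
have no nonconstant common factor, that $\M/e$ is HPP, and that
$\Delta M\{e,f\}(\y)\geq 0$ for all $\y\in\RR^{E}$. Then $\M$ is HPP.
\end{LMA}
\begin{proof}
The polynomials are homogeneous, so we may use the upper half--plane in
place of the right half--plane. For $\p\in\RR^{E}$ and $\q>\zero$ let $m(x)$,
$m_{e}(x)$, and $m_{ef}(x)$ be the values of $M$, $M_{e}$, and $M_{ef}$ at
$\y=\p+x\q$. It suffices to show that $m$ has only real zeros. The leading
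coefficients of these three polynomials are positive and do not depend on
$\p$, so it is enough to treat a dense set of $\p$. Since $M_{e}$ and $M_{ef}$
are coprime, the resultant of $m_{e}$ and $m_{ef}$ is a nonzero polynomial in
$\p$. We may therefore assume that $m_{e}$ and $m_{ef}$ have no common zero.

Let $\mathrm{Im}\,x>0$. Adding $z$ to $y_{f}$ shows that
$m_{e}(x)+z\,m_{ef}(x)\neq 0$ whenever $\mathrm{Im}\,z\geq 0$. Hence
$\mathrm{Im}(m_{ef}(x)/m_{e}(x))\leq 0$. A real rational function with this
property has only simple real poles, with positive residues. Thus the zeros
$x_{i}$ of $m_{e}$ are real and simple, and $m_{ef}(x_{i})\,m_{e}'(x_{i})>0$.

From $M_{ef}M=M_{e}M_{f}-\Delta M\{e,f\}$ we get $m_{ef}(x_{i})\,m(x_{i})\leq 0$,
and so $m(x_{i})/m_{e}'(x_{i})\leq 0$. As $\deg m=\deg m_{e}+1$, it follows that
$$\frac{m(x)}{m_{e}(x)}=\mu x+\nu-\sum_{i}\frac{\kappa_{i}}{x-x_{i}}$$
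with $\mu>0$, $\nu\in\RR$, and all $\kappa_{i}\geq 0$. The right side is not
real unless $x$ is real, so $m$ has only real zeros.
\end{proof}

\section{Reducing the rank and the size.}

Theorems \ref{const} and \ref{local} come from looking at weights for which
the failure of Rayleigh's law is worst. As in \cite{FM}, the fact that all
bases have the same size then yields an element that can be removed at
little cost.

\begin{LMA}\label{marg}
Let $\M$ have rank $r$, and suppose that $\rho:=\rho(\M)>1$. There are
distinct $e,f\in E$, and numbers $a_{g},b_{g},c_{g},d_{g}\in[0,1]$ for
$g\in E\drop\{e,f\}$, such that $\sum_{g}a_{g}=r$, $\sum_{g}d_{g}=r-2$, and
for each $g$:\\
\textup{(i)}\ $a_{g}+d_{g}=b_{g}+c_{g}$;\\
\textup{(ii)}\ $\rho\,a_{g}d_{g}\leq\rho(\M/g)\,b_{g}c_{g}$;\\
\textup{(iii)}\ $\rho\,(1-a_{g})(1-d_{g})\leq\rho(\M\drop g)(1-b_{g})(1-c_{g})$;\\
\textup{(iv)}\ $b_{g}\leq\rho\,a_{g}$ and $c_{g}\leq\rho\,a_{g}$.\\
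If $g$ is a loop then $a_{g}=b_{g}=c_{g}=d_{g}=0$.
\end{LMA}
\begin{proof}
Choose $e$ and $f$ so that, with $A:=M^{ef}$, $B:=M_{e}^{f}$, $C:=M_{f}^{e}$,
and $D:=M_{ef}$, the supremum of $AD/BC$ over $\y>\zero$ is $\rho$. None of
these four polynomials is zero. For $\y>\zero$ put
$a_{g}:=(y_{g}/A)\,\partial A/\partial y_{g}$, and define $b_{g},c_{g},d_{g}$ in
the same way from $B,C,D$. These numbers lie in $[0,1]$, vanish for loops,
and have the stated sums by homogeneity.

The inequalities that define $\rho(\M/g)$ and $\rho(\M\drop g)$, applied to
the pair $\{e,f\}$, give
\begin{align*}
a_{g}d_{g}\,AD&\leq\rho(\M/g)\,b_{g}c_{g}\,BC,\\
(1-a_{g})(1-d_{g})\,AD&\leq\rho(\M\drop g)(1-b_{g})(1-c_{g})\,BC.
\end{align*}
(The first is trivial if $g$ is a loop, and the second if $g$ is a coloop.)
Since $\rho(\M\drop f)\leq\rho$, the pair $\{e,g\}$ of $\M\drop f$ gives
$b_{g}(1-a_{g})\leq\rho\,a_{g}(1-b_{g})$, whence $b_{g}\leq\rho\,a_{g}$. By
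symmetry $c_{g}\leq\rho\,a_{g}$.

Now put $y_{g}=\exp(t_{g})$ and $\phi(\bt):=\log(AD/BC)$. This function is
smooth, its supremum is $\log\rho$, and
$\partial\phi/\partial t_{g}=a_{g}+d_{g}-b_{g}-c_{g}$. For $\delta>0$ let
$\bt_{\delta}$ maximize $\phi(\bt)-\delta\sqrt{1+|\bt|^{2}}$. Then
$|\nabla\phi(\bt_{\delta})|\leq\delta$, and $\phi(\bt_{\delta})\to\log\rho$ as
$\delta\to 0$. Let $\delta\to 0$ along a sequence for which all of
$a_{g},b_{g},c_{g},d_{g}$ converge. The limits have the required properties.
\end{proof}

\begin{PROP}\label{step}
Let $\M$ have rank $r\geq 3$, and suppose that $\rho(\M/g)\leq\sigma<2$ for
every element $g$ that is not a loop. Then
$$\rho(\M)\leq\max\left\{\frac{(r-1)^{2}}{r(r-2)}\,\sigma,\
\frac{1}{2-\sigma}\right\}.$$
\end{PROP}
\begin{proof}
We may assume that $\rho:=\rho(\M)>\sigma$. Define $\kappa>0$ by
$\kappa^{2}=1-\sigma/\rho$. We use Lemma \ref{marg}, dropping the subscript
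$g$. By (ii), $ad\leq(1-\kappa^{2})bc$ for every $g$.

First suppose that $d>a$ for some $g$. By (i),
$$(b-a)(c-a)=bc-ad\geq\kappa^{2}bc\geq 0,$$
while $(b-a)+(c-a)=d-a>0$. So $b\geq a$ and $c\geq a$. Also $a>0$, for
otherwise (iv) and (i) would give $d=0$. By (iv) we have
$b-a\leq(1-1/\rho)b$ and $c-a\leq(1-1/\rho)c$. Therefore
$\kappa^{2}\leq(1-1/\rho)^{2}$, which rearranges to $\rho\leq 1/(2-\sigma)$.

Otherwise $d\leq a$ for every $g$. Since
$$4ad\leq 4(1-\kappa^{2})bc\leq(1-\kappa^{2})(a+d)^{2},$$
we have $a-d\geq\kappa(a+d)$. Summing over $g$ gives $2\geq\kappa(2r-2)$.
Hence $1-\sigma/\rho\leq 1/(r-1)^{2}$, which is the other bound.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{const}$]
By Proposition \ref{facts}(a) we may take $\sigma=1$ in rank four, and
Proposition \ref{step} gives $9/8$. Applying it again in ranks five, six,
and seven gives
$$\max\{6/5,\,8/7\},\qquad\max\{5/4,\,5/4\},\qquad\max\{9/7,\,4/3\}.$$
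The matroid $\S_{8}$ has a pair $\{e,f\}$ with $M_{ef}=M^{ef}=12$,
$M_{e}^{f}=16$, and $M_{f}^{e}=8$ at $\y=\one$ (see Section 2 of \cite{CW}).
Thus $\rho(\S_{8})\geq 144/128=9/8$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{local}$]
Put $k:=r-1$ and $N:=k+\lceil k^{2}/\varepsilon\rceil\geq 2k$. Suppose that
$\M$ has $n+2$ elements, with $n>N$. We claim that some $g$ satisfies
\begin{equation}\label{del}
\rho(\M\drop g)\geq\left(1-\frac{k^{2}}{(n-k)^{2}}\right)\rho(\M).
\end{equation}
This is clear if $\rho(\M)=1$. Otherwise Lemma \ref{marg} provides an element
$g$ with $a+d\leq 2k/n$. Let $\mu:=1-(a+d)/2\geq 1-k/n$. Then
$(1-b)(1-c)\leq\mu^{2}$ by (i), and
$$(1-a)(1-d)=\mu^{2}-(a-d)^{2}/4\geq\mu^{2}-k^{2}/n^{2}.$$
Now (iii) gives (\ref{del}).

Delete elements in this way until $N+2$ remain. The product of the factors
in (\ref{del}) is at least
$1-k^{2}\sum_{n>N}(n-k)^{-2}\geq 1-k^{2}/(N-k)\geq 1-\varepsilon$.
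\end{proof}

\section{Matroids from multiplication tables.}

A \emph{table} $T$ consists of nonempty finite sets of \emph{rows},
\emph{columns}, and \emph{symbols}, labelled by nonzero rational numbers
$\xi_{i}$, $\eta_{j}$, and $\zeta_{k}$ respectively. The labels within each of
the three sets are distinct. The cell $(i,j)$ \emph{holds} the symbol $k$ if
$\xi_{i}\eta_{j}=\zeta_{k}$, and is \emph{empty} if it holds no symbol. A
symbol need not be held by any cell.

Choose a nonzero rational $\zeta_{0}$ different from all the $\zeta_{k}$ and
all the $\xi_{i}\eta_{j}$. Let $\M(T)$ be the matroid of rank four
represented over $\QQ$ by the following vectors:
$$\begin{array}{ll}
\text{row }i: & (0,\ 1,\ -\xi_{i},\ 0),\\
\text{column }j: & (-\eta_{j},\ 0,\ 1,\ 0),\\
\text{symbol }k: & (1,\ -\zeta_{k}^{-1},\ 0,\ \zeta_{k}^{-1}-\zeta_{0}^{-1}),\\
e: & (1,\ -\zeta_{0}^{-1},\ 0,\ 0),\\
f: & (0,\ 0,\ 0,\ 1).
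\end{array}$$
The rows lie on one line and the columns on another, both in the plane
$\Pi$ on which the last coordinate vanishes. The symbols lie on a third
line, which meets $\Pi$ at $e$.

Write $u_{i}$, $v_{j}$, and $w_{k}$ for the variables of the rows, columns,
and symbols. Let $F_{k}:=\sum u_{i}v_{j}$, summed over the cells that hold $k$,
and put
$$\Phi_{T}(\bu,\bv):=\sum_{i}u_{i}^{2}\,\sum_{j}v_{j}^{2}-\sum_{k}F_{k}^{2}.$$
Let $U_{1}$ and $U_{2}$ be the first two elementary symmetric functions of
the $u_{i}$, and define $V_{1},V_{2}$ and $W_{1},W_{2}$ likewise. Finally, let
$$L:=U_{1}+V_{1},\qquad P:=U_{2}+V_{2}+U_{1}V_{1},\qquad
Q:=U_{2}V_{1}+U_{1}V_{2}.$$

\begin{PROP}\label{ident}
For $\M=\M(T)$,
$$2\Delta M\{e,f\}=\sum_{k}(Pw_{k}-W_{1}F_{k})^{2}
+W_{1}^{2}(U_{2}-V_{2})^{2}+W_{1}^{2}\,\Phi_{T}(\bu,\bv).$$
\end{PROP}
\begin{proof}
Contracting $f$ erases the last coordinate. The rows, the columns, and the
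symbols together with $e$ then become distinct points on the three sides of
the coordinate triangle, none of them at a vertex. A triple with one point
on each side has determinant $1-\xi_{i}\eta_{j}/\zeta_{k}$, where $k=0$ stands
for $e$. So the dependent triples of $\M/f$ are those within one side, and
the triples $\{i,j,k\}$ for which $(i,j)$ holds $k$. Therefore
$$M_{ef}=P+W_{1}L\qquad\text{and}\qquad
M_{f}^{e}=Q+W_{1}P+W_{2}L-\sum_{k}w_{k}F_{k}.$$
The same determinants show that three elements in $\Pi$ are collinear only
when all are rows or all are columns. A basis avoiding $f$ consists either
of one symbol and three non--collinear elements in $\Pi$, or of two symbols
and two elements in $\Pi$ other than $e$. Therefore
$$M_{e}^{f}=W_{1}P\qquad\text{and}\qquad M^{ef}=W_{1}Q+W_{2}P.$$
After cancellation,
$$\Delta M\{e,f\}=(W_{1}^{2}-W_{2})P^{2}-W_{1}^{2}QL-W_{1}P\sum_{k}w_{k}F_{k}.$$
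Since $2(W_{1}^{2}-W_{2})=W_{1}^{2}+\sum_{k}w_{k}^{2}$, completing the squares
gives
$$2\Delta M\{e,f\}=\sum_{k}(Pw_{k}-W_{1}F_{k})^{2}
+W_{1}^{2}\Big(P^{2}-2QL-\sum_{k}F_{k}^{2}\Big).$$
It remains to note that
\begin{align*}
P^{2}-2QL&=(U_{2}+V_{2})^{2}+U_{1}^{2}V_{1}^{2}-2U_{2}V_{1}^{2}-2U_{1}^{2}V_{2}\\
&=(U_{2}-V_{2})^{2}+(U_{1}^{2}-2U_{2})(V_{1}^{2}-2V_{2}),
\end{align*}
and that the last product is $\sum_{i}u_{i}^{2}\sum_{j}v_{j}^{2}$.
\end{proof}

\begin{PROP}\label{hpp}
If $\Phi_{T}(\bu,\bv)\geq 0$ for all nonnegative $\bu$ and $\bv$, then $\M(T)$
is HPP.
\end{PROP}
\begin{proof}
We check the hypotheses of Lemma \ref{crit}. Replacing the entries of $\bu$
and $\bv$ by their absolute values does not increase $\Phi_{T}$. So
$\Delta M\{e,f\}\geq 0$ at every real point, by Proposition \ref{ident}.

Next, $M_{e}=W_{1}P+y_{f}(P+W_{1}L)$. Suppose that all variables have positive
real part. The polynomials $P$ and $P+zL$ enumerate the bases of uniform
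matroids of rank two, so they do not vanish when $\mathrm{Re}\,z>0$. Hence
$\mathrm{Re}(L/P)\geq 0$, and
$$M_{e}=y_{f}W_{1}P\left(\frac{1}{y_{f}}+\frac{1}{W_{1}}+\frac{L}{P}\right)\neq 0.$$
Thus $\M/e$ is HPP.

Finally, an irreducible common factor of $M_{e}$ and $M_{ef}=P+W_{1}L$ would
divide $W_{1}P$. It would then divide both $P$ and $W_{1}L$. But neither
$W_{1}$ nor $L$ divides $P$, so there is no such factor.
\end{proof}

\section{Tables from graphs.}

Let $H$ be a graph whose vertices are partitioned into $m=2^{d}$ nonempty
cliques, called \emph{classes}, where $d$ is odd. An \emph{independent
transversal} is an independent set of $H$ that meets every class. We build a
table $T$ for which $\Phi_{T}$ takes negative values exactly when $H$ has an
independent transversal. The cells are described first, and the labels are
supplied in Lemma \ref{labels}.

Rows and columns are indexed by the same set. A \emph{pair} consists of two
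cells in different rows and different columns. To \emph{split} the pair
$\{(i,j),(i',j')\}$ at a new index $h$ is to form its two \emph{children}
$$\{(h,j),(i,h)\}\qquad\text{and}\qquad\{(h,j'),(i',h)\}.$$
We call $h$ a \emph{hub}, and say that its level is that of the pair it splits.

Start with the indices $1$ and $2$ and the pair $p_{0}:=\{(1,1),(2,2)\}$, of
level $0$. For $t=0,\ldots,d-1$, split each pair of level $t$ at a new hub to
obtain the pairs of level $t+1$. Match the $m$ pairs of level $d$ with the
classes of $H$. Split each of these pairs once for every vertex $h$ in its
class, using $h$ itself as the hub. The resulting pairs, of level $d+1$, are
the \emph{links}. All the pairs constructed are disjoint from one another.

Let $s$ be the number of indices used so far, and adjoin $s$ \emph{spare}
indices. Put $K:=(32m^{2}s^{2})^{3}$. The cells are filled as follows.

\noindent
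$\bullet$\ The empty cells are the cells of the pairs of level at most $d$,
the cells $(h,h)$ for all hubs $h$, and the cells $(h,h')$ and $(h',h)$ for all
edges $hh'$ of $H$.\\
$\bullet$\ The two cells of each link hold a symbol that occurs nowhere else.\\
$\bullet$\ Each remaining cell holds a symbol that occurs nowhere else.\\
$\bullet$\ There are $K$ further symbols, held by no cell.

\begin{LMA}\label{labels}
There are labels for which this array is a table $T$.
\end{LMA}
\begin{proof}
We choose the labels in a free abelian group, written additively. Sending
its generators to distinct primes will then give rational labels. Call
$\xi_{i}+\eta_{j}$ the \emph{sum} and $\xi_{i}-\eta_{j}$ the \emph{difference} of
the cell $(i,j)$.

Let $\xi_{1},\eta_{1},\eta_{2}$ be generators, and put
$\xi_{2}:=\xi_{1}+\eta_{1}-\eta_{2}$. Among the first four cells, only the two
cells of $p_{0}$ have equal sums. Now add the hubs one at a time in order of
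level, taking each $\eta_{h}$ to be a new generator. Suppose that $h$ splits $p$.
If the level is even then, inductively, the cells of $p$ have a common sum
$\delta$, and we put $\xi_{h}:=\delta-\eta_{h}$. The two cells of each child then
have equal differences. If the level is odd then the cells of $p$ have a
common difference $\delta$, and we put $\xi_{h}:=\delta+\eta_{h}$. The two cells
of each child then have equal sums. The row labels are distinct, and so are
the column labels.

We find the equalities of sums created by adding $h$ by comparing
coefficients of $\eta_{h}$. At an even level these coefficients are $-1$ in row
$h$ and $+1$ in column $h$, except at $(h,h)$. So the only new equality is that
$(h,h)$ has the same sum as the cells of $p$.

At an odd level the coefficient is $2$ at $(h,h)$, and $1$ in the other new
cells. So the new equalities are between $(h,j)$ and $(i,h)$, where $(i,j)$ is
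an old cell with difference $\delta$. We determine these old cells. Let $g$ be
the hub that produced $p$, so that $\eta_{g}$ occurs in $\delta$. If neither $i$
nor $j$ is a hub of the same level as $h$, then $(i,j)$ must lie in row $g$ or
column $g$. Each of these contains a cell of $p$, and contains no other cell
with difference $\delta$. Hence $(i,j)\in p$. If $i$ or $j$ is a hub $h'$ of the
same level as $h$, then $(i,j)=(h',h')$, because $\eta_{h'}$ does not occur in
$\delta$. The difference of $(h',h')$ is that of the pair split at $h'$, and by
the previous case this pair is $p$. Thus the new equalities are within the
two children of $p$, and between $(h,h')$ and $(h',h)$ when $h$ and $h'$ are in
the same class of $H$.

Label the spare rows and columns by new generators. A maximal set of two
or more cells with a common sum is now of one of two kinds. It is either a
pair of even level, together with $(h,h)$ if that pair is split at $h$, or it
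is $\{(h,h'),(h',h)\}$ with $h$ and $h'$ in the same class. The links are of the
first kind, since $d+1$ is even. All the other such sets consist of empty
cells. So we may label each symbol that occurs by the sum of its cells, and
the remaining symbols by new generators.
\end{proof}

For a cell $c=(i,j)$ write $z_{c}:=u_{i}v_{j}$, and for a hub $h$ write
$x_{h}:=u_{h}v_{h}$. For a pair $p=\{c,c'\}$ write $\ell(p):=z_{c}+z_{c'}$ and
$\pi(p):=z_{c}z_{c'}$. Since $\sum_{i}u_{i}^{2}\sum_{j}v_{j}^{2}$ is the sum of
$z_{c}^{2}$ over all cells,
\begin{equation}\label{phi}
\Phi_{T}=\sum_{c\ \mathrm{empty}}z_{c}^{2}-2\sum_{p\ \mathrm{a\ link}}\pi(p).
\end{equation}
If $h$ splits $p=\{c,c'\}$ into $p'$ and $p''$, then $\pi(p')=x_{h}z_{c}$ and
$\pi(p'')=x_{h}z_{c'}$. Consequently
\begin{equation}\label{split}
z_{c}^{2}+z_{c'}^{2}+x_{h}^{2}-2\pi(p')-2\pi(p'')=(x_{h}-\ell(p))^{2}-2\pi(p).
\end{equation}
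In other words, a split pair can imitate a link if both its children do.

\begin{LMA}\label{no}
Let $\bu$ and $\bv$ be nonnegative, and suppose that the set of vertices $h$
of $H$ with $x_{h}>0$ contains no independent transversal. Then
$\Phi_{T}(\bu,\bv)\geq 0$.
\end{LMA}
\begin{proof}
For a vertex $h$ of $H$ let $p_{h}$ be the pair that it splits. We have
$(u_{h}v_{h'})^{2}+(u_{h'}v_{h})^{2}\geq 2x_{h}x_{h'}$. So the terms of (\ref{phi})
that involve vertices of $H$ add up to at least
$$\psi:=\sum_{h\in V(H)}\left(x_{h}^{2}-2x_{h}\ell(p_{h})\right)
+2\sum_{hh'\in E(H)}x_{h}x_{h'}.$$
Keep the numbers $\ell(p_{h})$ fixed and regard $\psi$ as a function of the
$x_{h}$. We use the shifting argument of Motzkin and Straus \cite{MS}. If $h$
and $h'$ are adjacent then $\psi$ is affine along any line on which only
$x_{h}$ and $x_{h'}$ vary and $x_{h}+x_{h'}$ is constant. So if both are positive,
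one of them can be moved to zero without increasing $\psi$. After finitely
many such steps the support is an independent subset $S$ of the original
support, and it follows that
$$\psi\geq-\sum_{h\in S}\ell(p_{h})^{2}.$$
The set $S$ meets each class at most once, and by hypothesis it misses some
class. Let $p^{*}$ be the pair of level $d$ matched with that class.

For $p=\{c,c'\}$ of level $d$, put $\theta(p):=z_{c}^{2}+z_{c'}^{2}$ if $p=p^{*}$,
and otherwise put
$$\theta(p):=z_{c}^{2}+z_{c'}^{2}-\ell(p)^{2}=-2\pi(p).$$
For $p=\{c,c'\}$ of lower level, split at $h$ into $p'$ and $p''$, put
$$\theta(p):=z_{c}^{2}+z_{c'}^{2}+x_{h}^{2}+\theta(p')+\theta(p'').$$
The bound on $\psi$ shows that $\Phi_{T}\geq\theta(p_{0})$. By (\ref{split}) and
induction, $\theta(p)\geq-2\pi(p)$ for every $p$. Moreover, if
$\theta(p')\geq 0$ then
$$\theta(p)\geq z_{c}^{2}+z_{c'}^{2}+x_{h}^{2}-2x_{h}z_{c'}\geq 0,$$
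and likewise if $\theta(p'')\geq 0$. Thus $\theta\geq 0$ at $p^{*}$ and at each
of its ancestors, including $p_{0}$.
\end{proof}

\begin{LMA}\label{yes}
If $H$ has an independent transversal then $\M(T)[K]$ is not balanced.
\end{LMA}
\begin{proof}
Let $S$ be an independent transversal. Put $u_{h}=v_{h}=0$ for the vertices
$h$ of $H$ outside $S$, and put $u_{1}=u_{2}=v_{1}=v_{2}=1$. For each remaining
hub $h$, in order of level, put $u_{h}=1$ and $v_{h}=\ell(p)$, where $p$ is the
pair split at $h$. By induction $v_{h}$ is an integer, and $v_{h}\leq 2^{t+1}\leq 2m$
at level $t$.

Each pair $p$ of level at most $d$ now has exactly one hub $h$ with
$x_{h}\neq 0$, and this hub has $x_{h}=\ell(p)$. The cells that come from edges
of $H$ have $z_{c}=0$, because $S$ is independent. Summing (\ref{split}) over
these pairs and comparing with (\ref{phi}), we find that
$\Phi_{T}=-2\pi(p_{0})=-2$.

Give the spare rows the $s$ values just assigned to the columns, and give
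the spare columns the $s$ values just assigned to the rows. By (\ref{phi})
this does not affect $\Phi_{T}$, and it makes $U_{2}=V_{2}$. The value $\lambda$
of $P$ is now a positive integer, and $\lambda\leq L^{2}/2\leq 32m^{2}s^{2}$.
Multiply $\bu$ and $\bv$ by $\lambda$. Then
$$P=\lambda^{3}\leq K\qquad\text{and}\qquad\Phi_{T}=-2\lambda^{4}.$$

Put $w_{k}=F_{k}$ for each symbol that occurs in the table. The integer
$N:=P-\sum_{k}F_{k}$ satisfies $0\leq N\leq P$, since
$\sum_{k}F_{k}\leq U_{1}V_{1}\leq P$. Give weight $1$ to $N$ of the $K$ other
symbols, and weight $0$ to the rest. Then $W_{1}=P$, and Proposition
\ref{ident} gives
$$2\Delta M\{e,f\}=P^{2}(N-2\lambda^{4})<0.$$
All the weights are integers between $0$ and $K$. By the remark after
Proposition \ref{facts}, $\M(T)[K]$ is not balanced.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
For (a), choose an odd $d$ with $m=2^{d}>n+4$, and let $H$ consist of $m$
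isolated vertices. The matroid $\M(T)[K]$ is representable over $\QQ$, has
rank four, and by Lemma \ref{yes} is not balanced. Any minor with at most $n$
elements is a contraction of a restriction with at most $n+4$ elements. For
some vertex $h$ of $H$, this restriction contains no copy of the row $h$. It
is therefore a restriction of $\M(T')[K]$, where $T'$ is $T$ without that row.
The form $\Phi_{T'}$ is obtained from $\Phi_{T}$ by setting $u_{h}=0$, so it is
nonnegative on nonnegative vectors by Lemma \ref{no}. By Proposition
\ref{hpp}, $\M(T')$ is HPP. Hence so are $\M(T')[K]$ and all its minors.

For (b) we use the standard reduction \cite{Ka}. Given an instance of 3SAT,
let $H$ have a vertex for each occurrence of a literal and a class for each
clause. Two vertices are adjacent if they lie in the same class or are
complementary literals. Add isolated vertices, each forming its own class,
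until the number of classes is $2^{d}$ with $d$ odd. The instance is satisfiable
if and only if $H$ has an independent transversal. The numbers $m$, $s$, and
$K$ are polynomially bounded. The bases of $\M(T)[K]$ can be listed in
polynomial time from the description in the proof of Proposition
\ref{ident}. If the instance is satisfiable then this matroid is not balanced,
by Lemma \ref{yes}. If not, then it is HPP by Lemma \ref{no} and Proposition
\ref{hpp}.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{classes}$]
The matroid of Theorem \ref{main}(b) belongs to $\C$ if and only if the
instance is unsatisfiable, which proves the hardness. Now suppose that $\C$
is closed by taking minors. The matroid of Theorem \ref{main}(a) is not in
$\C$, so it contains an excluded minor for $\C$. This excluded minor has rank
at most four and has more than $n$ elements, and $n$ is arbitrary. If $\C$ is
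the class of Rayleigh matroids or of balanced matroids, then the rank is
exactly four by Proposition \ref{facts}(a).
\end{proof}

\end{document}
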